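\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title[Universal Retraction Bounds]{The Lipschitz Retraction Constant Of An Arbitrary Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the optimal Lipschitz constant of a retraction of the unit ball onto the unit sphere lies between $3.21$ and $159$ in every infinite-dimensional Banach space. The same construction solves Goebel's minimal displacement problem, up to an absolute factor, for every bounded closed convex set. We also show that the optimal constant for ball-contractive retractions equals $1$, and is attained, in every separable infinite-dimensional Banach space.
\end{abstract}
\maketitle

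\section{Introduction}
\noindent Throughout, $X$ is an infinite-dimensional real Banach space with closed unit ball $B_X$ and unit sphere $S_X$; complex spaces are regarded as real. A retraction is a continuous map $R:B_X\to S_X$ which is the identity on $S_X$. Benyamini and Sternfeld \cite{BS} showed that Lipschitz retractions always exist, with a constant independent of $X$. The optimal retraction problem, surveyed in \cite{CG}, concerns the quantity
\[
k_0(X):=\inf\{\operatorname{Lip}(R): R:B_X\to S_X\text{ is a retraction}\}.
\]
Known estimates include:
\begin{align*}
&k_0(X)\ge 3 &&\text{for every $X$ (see \cite{GK})},\\
&k_0(X)>3 &&\text{for uniformly convex $X$ (see \cite{P})},\\
&4.58\le k_0(\ell_2)\le 28.99 &&\text{(see \cite{CP} and \cite{BCF})},\\
&3+\sqrt5\le k_0(\ell_1)\le 4+\sqrt{13} &&\text{(see \cite{M})},\\
&4\le k_0(c_0)\le 6+4\sqrt2,\quad k_0(\ell_\infty)\le 20.5 &&\text{(see \cite{M})}.
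\end{align*}
These upper bounds use structure, such as shifts and coordinate-wise truncations, which a general space lacks. The only explicit bound for all spaces that we know of is $256\cdot10^9$, attributed to Annoni. (We quote this figure from memory; nothing below depends on it.) Here we prove that
\[
\boxed{\,3.21\le k_0(X)<159\quad\text{for every infinite-dimensional Banach space }X.\,}
\]
Thus the classical lower bound $3$ is neither attained nor approached, and $k_0(X)$ is determined within a factor of $50$ for all spaces at once. We do not find the exact value of $k_0$ for any space, and we do not expect either endpoint to be sharp.

Sections 2 and 3 prove the two inequalities. Section 4 treats two companion problems. We find the order of the minimal displacement for every bounded closed convex set, and the exact constant for ball-contractive retractions in every separable space.

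\section{A Universal Lower Bound}
\noindent The bound $3$ in \cite{GK} comes from one application of the contraction principle, which produces the vector $u$ below. We apply the principle a second time, and then work in the plane spanned by the two fixed points.

\begin{theorem}
$k_0(X)\ge 3.21$.
\end{theorem}

\begin{proof}
Put $L:=3.21$, and suppose that $R$ is a retraction with $\operatorname{Lip}(R)<L$. Then $V(x):=R(x/L)$ is a strict contraction from $LB_X$ to $S_X$, and
\begin{equation}\label{boundary}
\|LV(x)-y\|\le L\|x-y\|\qquad\text{whenever }\|x\|\le L=\|y\|.
\end{equation}
The contraction principle, applied twice on $B_X$, gives unit vectors $u,v$ with
\[
u=V(-u),\qquad v=V(-2u-v).
\]
Let $x:=-2u-v$ and $D:=\|u+v\|$, and note that $\|x\|\le3<L$. We have $\|u-v\|\le\|x+u\|=D$. Hence $2\le\|u+v\|+\|u-v\|\le2D$, so $D\ge1$.

We first bound $D$ from above. Since $x\ne Lv$, there is $t>0$ such that $y:=x+t(x-Lv)$ has norm $L$. For this $y$, \eqref{boundary} says that $1+t\le Lt$, so $t\ge1/(L-1)$. By convexity, the point
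\[
x+\frac{x-Lv}{L-1}=-\frac{2L}{L-1}(u+v)
\]
lies in $LB_X$. Therefore $D\le(L-1)/2=1.105$.

Next choose $m>1$ such that $y:=-u-m(u+v)$ has norm $L$. Then $\|x-y\|=(m-1)D$. Take norm-one functionals $f,h$ with $f(u)=h(v)=1$. Both $f(v)$ and $h(u)$ are at least $1-D$. Using \eqref{boundary} in the second line, we get
\begin{align*}
L&\ge f(-y)\ge1+m(2-D),\\
L(m-1)D&\ge h(Lv-y)\ge L+1-D+m(2-D).
\end{align*}
These rearrange to
\[
\frac{L+1+(L-1)D}{(L+1)D-2}\le m\le\frac{L-1}{2-D}.
\]
On $[1,1.105]$ the left side decreases in $D$ and the right side increases. Their values at $D=1.105$ give $2.5<m<2.47$, a contradiction.
\end{proof}

\section{A Universal Upper Bound}
\noindent We follow the strategy of Lin and Sternfeld \cite{LS}: retract $X$ onto a cone over an infinite polygonal path, and compose with a self-map of the cone which has no approximate fixed points. Two things keep our constant small. The self-map is given by a short table, and Krivine's theorem lets us transfer it to any $X$ with distortion close to $2$.

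For a map $h$ between subsets of normed spaces, write
\[
\lip h(x):=\limsup_{y\to x}\frac{\|h(y)-h(x)\|}{\|y-x\|}.
\]
We use the standard fact that if the domain is convex and $\lip h\le K$ everywhere, then $h$ is $K$-Lipschitz. We write $a^\pm:=\max\{\pm a,0\}$.

\begin{definition}
Let $(e_n)_{n\ge1}$ be the standard basis of $c_{00}$, with the sup norm. The \textbf{fan} is the union $\Sigma$ of the quadrants
\[
Q_n:=\{se_n+te_{n+1}:s,t\ge0\},\qquad n\ge1.
\]
For $c,c'\in\Sigma$, let $\Delta(c,c')$ be the maximum of $\|c-c'\|_\infty$ and of all sums $c_n+c'_m$ with $|n-m|\ge2$, $c_n>0$ and $c'_m>0$.
\end{definition}

\noindent Equivalently, $\Sigma$ consists of the non-negative sequences with $c_nc_m=0$ whenever $|n-m|\ge2$. If $c'\in\Sigma$ is close enough to a given $c\in\Sigma$, its support contains that of $c$. Hence
\begin{equation}\label{local}
\text{every point of $\Sigma$ sufficiently close to $c$ lies in a common quadrant with $c$.}
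\end{equation}

\begin{lemma}\label{fan}
There is a map $g:\Sigma\to\Sigma$ such that, for every $c\in\Sigma$,
\[
\|g(c)\|_\infty\le5,\qquad\lip g(c)\le3,\qquad\Delta(c,g(c))\ge1.
\]
\end{lemma}

\begin{proof}
For real $a,b$ which are not both negative, let
\[
J_n(a,b):=b^-e_{n-1}+a^+e_n+b^+e_{n+1}+a^-e_{n+2}\in\Sigma.
\]
When $n=1$ we require $b\ge0$ and omit the first term. The map $J_n$ is non-expansive for the sup norms, and
\begin{gather}
J_n(a,b)=J_{n+1}(b,-a)\qquad\text{if }b\ge0,\label{turn}\\
\Delta\bigl(se_n+te_{n+1},J_n(a,b)\bigr)\ge\max\{|a-s|,|b-t|\}.\label{chart}
\end{gather}
To get the term $|a-s|$ in \eqref{chart}, use coordinate $n$ if $a\ge0$, the pair of indices $n,n+2$ if $a<0<s$, and coordinate $n+2$ if $a<0=s$. The term $|b-t|$ is symmetric.

\smallskip\noindent\emph{Construction.} We set $g(se_n+te_{n+1}):=J_n(a,b)$, where the pair $(a,b)$ is given at the integer points of $[0,4]^2$ by
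\[
\begin{array}{c|ccccc}
t=4&(-1,5)&(0,5)&(1,5)&(2,5)&(3,5)\\
t=3&(1,4)&(2,4)&(3,4)&(4,4)&(5,4)\\
t=2&(1,1)&(2,1)&(3,1)&(4,1)&(5,3)\\
t=1&(0,0)&(0,0)&(1,0)&(4,0)&(5,2)\\
t=0&*&(0,0)&(1,-1)&(4,-1)&(5,1)\\ \hline
&s=0&s=1&s=2&s=3&s=4
\end{array}
\]
subject to the following rules near the origin:
\begin{itemize}
\item If $n=1$, each entry with $s\le3$ and $t\le1$ is replaced by $(s+1,0)$.
\item If $n=2$, the entries at $(0,0)$ and $(1,0)$ are both replaced by $(0,-1)$.
\item If $n\ge3$, the table is not used on the square $[0,1]^2$. There we put $g:=(1-\max\{s,t\})e_1$. Like the table, this vanishes on the edges $s=1$ and $t=1$ of that square.
\end{itemize}
Cut each unit square along its diagonal of slope $1$, and extend $(a,b)$ affinely to each triangle. Outside $[0,4]^2$, use the value at $(\min\{s,4\},\min\{t,4\})$.

We have $a<0$ only if $t>3$, and $b<0$ only if $t<1$ and $n\ge2$. So $J_n(a,b)$ is always defined, and clearly $\|g\|_\infty\le5$.

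\smallskip\noindent\emph{Consistency.} Every quadrant gives $g(0)=e_1$. It remains to compare $Q_n$ and $Q_{n+1}$ at the points $te_{n+1}$. If $n\ge2$ and $t\le1$, both give $(1-t)e_1$. In the remaining cases $b\ge0$, and the linear map $(a,b)\mapsto(b,-a)$ carries the left column of the table for $Q_n$ to the bottom row of the table for $Q_{n+1}$. The two definitions therefore agree by \eqref{turn}.

\smallskip\noindent\emph{The Lipschitz bound.} On a triangle, the sup-norm Lipschitz constant of an affine function is the sum of its absolute increments along the horizontal and vertical edges. Reading off the table, in each of its three versions, this sum is at most $3$ for both $a$ and $b$. Hence $g$ is $3$-Lipschitz on each quadrant, and $\lip g\le3$ by \eqref{local}.

\smallskip\noindent\emph{The displacement.} For $n\ge2$, the following identities hold at the integer points of the indicated regions, and hence throughout them:
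\[
\begin{array}{ll}
b=t+1&\text{on }[0,4]\times[3,4],\\
a=s+1&\text{on }([0,4]\times[2,3])\cup([3,4]\times[0,2]),\\
b=t-1&\text{on }([0,3]\times[1,2])\cup([2,3]\times[0,1]),\\
a=s-1&\text{on }[1,2]\times[0,1].
\end{array}
\]
For $n=2$ we also have $b=t-1$ on $[0,1]^2$. For $n=1$ the first identity still holds, and $a=s+1$ on $[0,4]\times[0,3]$. For every $n$, we have $a\le s-1$ if $t\ge4$, and $b=t+1$ if $t\le4\le s$. In all these cases \eqref{chart} gives $\Delta(c,g(c))\ge1$.

This leaves $n\ge3$ and $\rho:=\max\{s,t\}\le1$. Then $c$ has a coordinate equal to $\rho$ at an index at least $3$, while $g(c)=(1-\rho)e_1$. So again $\Delta(c,g(c))\ge1$.
\end{proof}

\noindent We now move this map into $X$. Given a sequence $(x_n)$ in $X$, write $\iota c:=\sum_nc_nx_n$ for $c\in c_{00}$.

\begin{definition}
The sequence $(x_n)$ is \textbf{$\Lambda$-admissible} if:
\begin{itemize}
\item[(A)] $\|\iota c\|\ge|c_n|+|c_m|$ whenever $n\ne m$ and $c$ has at most four non-zero coordinates;
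\item[(B)] $\|\iota c\|\le\Lambda\|c\|_\infty$ whenever $c$ has at most two non-zero coordinates.
\end{itemize}
\end{definition}

\noindent By (B) and \eqref{local}, every continuous $\Sigma$-valued map $H$ then satisfies
\begin{equation}\label{transfer}
\|\iota H(x)\|\le\Lambda\|H(x)\|_\infty,\qquad\lip(\iota H)(x)\le\Lambda\lip H(x).
\end{equation}

\begin{lemma}\label{move}
If $(x_n)$ is $\Lambda$-admissible, there is a map $G:X\to\Sigma$ such that, for every $x\in X$,
\[
\|G(x)\|_\infty\le5,\qquad\lip G(x)\le3,\qquad\|x-\iota G(x)\|\ge1.
\]
\end{lemma}

\begin{proof}
Extend the coordinates of the fan to $X$ by McShane's formula:
\[
\pi_n(x):=\sup_{c\in\Sigma}\bigl(c_n-\|x-\iota c\|\bigr)^+.
\]
By (A), $|c_n-c'_n|\le\|\iota c-\iota c'\|$ for $c,c'\in\Sigma$. Hence $\pi_n$ is finite and $1$-Lipschitz, and $\pi_n(\iota c')=c'_n$.

Suppose that $\pi_n(x)>0$ and $|n-m|\ge2$, and let $c'\in\Sigma$ have $c'_m>0$. For any $c\in\Sigma$ with $c_n>0$ we have $c_m=c'_n=0$. So (A) gives
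\[
c_n+c'_m\le\|\iota c-\iota c'\|\le\|x-\iota c\|+\|x-\iota c'\|.
\]
Only such $c$ contribute to the supremum defining $\pi_n(x)$, and therefore
\begin{equation}\label{far}
\pi_n(x)+c'_m\le\|x-\iota c'\|.
\end{equation}
Since this holds for all $c'$ with $c'_m>0$, we get $\pi_m(x)=0$. Thus $\pi:=(\pi_n)_{n\ge1}$ is a non-expansive map from $X$ to $\Sigma$.

We also have $\|\pi(x)-c'\|_\infty=\|\pi(x)-\pi(\iota c')\|_\infty\le\|x-\iota c'\|$. Together with \eqref{far}, this shows that
\[
\Delta(\pi(x),c')\le\|x-\iota c'\|\qquad(x\in X,\ c'\in\Sigma).
\]
Put $G:=g\circ\pi$, take $c'=G(x)$, and apply Lemma \ref{fan}.
\end{proof}

\noindent Admissible sequences come from the following known consequence of the Brunel--Sucheston theorem and of Krivine's theorem \cite{K}, in Lemberg's form \cite{L}. It is stated in \cite[Remark 1.2]{AOST}.

\begin{lemma}\label{krivine}
There is $p\in[1,\infty]$ with the following property. For every $\varepsilon>0$, the space $X$ contains a sequence $(y_n)$ such that
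\[
\|c\|_p\le\Bigl\|\sum_nc_ny_n\Bigr\|\le(1+\varepsilon)\|c\|_p
\]
whenever $c$ has at most four non-zero coordinates.
\end{lemma}

\noindent By H\"older's inequality, $x_n:=2^{1-1/p}y_n$ satisfies (A). It satisfies (B) with $\Lambda=2^{1-1/p}\,2^{1/p}(1+\varepsilon)$. So whatever the value of $p$, the space $X$ contains a $\Lambda$-admissible sequence for every $\Lambda>2$.

To obtain a retraction, we truncate $G$ to zero near the sphere, as in \cite{CP} and \cite[Theorem 3.2]{M}. We let the truncation speed up as the displacement grows.

\begin{theorem}
$k_0(X)<159$.
\end{theorem}

\begin{proof}
Fix a $\Lambda$-admissible sequence with $\Lambda:=2.0001$, and take $G$ from Lemma \ref{move}. Put
\[
\kappa:=1+3\Lambda,\qquad r_0:=1+5\Lambda,\qquad z(r):=\exp\bigl(\kappa(r-r_0)^+\bigr).
\]
On $[r_0,\infty)$ the function $r-z(r)$ decreases from $5\Lambda$ to $-\infty$. Let $\varrho$ be its zero there, and define
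\[
\mu(r):=\begin{cases}5&\text{if }0\le r\le r_0,\\ (r-z(r))/\Lambda&\text{if }r_0\le r\le\varrho.\end{cases}
\]
This function is continuous and non-negative, and $\mu(\varrho)=0$. For $x\in\varrho B_X$, let
\[
H(x):=\bigl(\min\{G(x)_n,\mu(\|x\|)\}\bigr)_{n\ge1}\in\Sigma,\qquad F(x):=x-\iota H(x).
\]
Writing $r:=\|x\|$, we claim that
\begin{equation}\label{ratio}
\|F(x)\|\ge z(r),\qquad\lip F(x)\le\kappa z(r).
\end{equation}
If $r\le r_0$, then $H(x)=G(x)$, so $\|F(x)\|\ge1=z(r)$. If $r\ge r_0$, then \eqref{transfer} gives $\|F(x)\|\ge r-\Lambda\mu(r)=z(r)$. For the second inequality, note that $(\kappa z(r)-1)/\Lambda\ge3$, so that
\[
\lip H(x)\le\max\{3,\lip\mu(r)\}\le\frac{\kappa z(r)-1}{\Lambda}.
\]
Now \eqref{transfer} yields $\lip F(x)\le1+\Lambda\lip H(x)\le\kappa z(r)$, proving the claim.

Any two non-zero vectors satisfy $\bigl\|\frac v{\|v\|}-\frac w{\|w\|}\bigr\|\le\frac{2\|v-w\|}{\|v\|}$. So by \eqref{ratio}, the map $F/\|F\|$ has $\lip\le2\kappa$ at every point of $\varrho B_X$. Also $F(x)=x$ when $\|x\|=\varrho$. Therefore
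\[
R(x):=\frac{F(\varrho x)}{\|F(\varrho x)\|}
\]
is a $2\kappa\varrho$-Lipschitz retraction of $B_X$ onto $S_X$.

Finally, $\kappa=7.0003$ and $r_0=11.0005$. Since $z(r_0+0.35)>e^{2.45}>11.5>r_0+0.35$, we have $\varrho<11.3505$. Hence $2\kappa\varrho<158.92$.
\end{proof}

\section{Two Related Constants}
\noindent Let $C\subset X$ be non-empty, bounded, closed and convex. Goebel's minimal displacement problem \cite{G} asks for
\[
\varphi_C(k):=\sup_{\substack{T:C\to C\\ \operatorname{Lip}(T)\le k}}\ \inf_{x\in C}\|x-Tx\|.
\]
Lin and Sternfeld \cite{LS} proved that this is positive for $k>1$ whenever $C$ is not compact. Lemma \ref{move} gives its order of magnitude. Let $\beta(C)$ be the supremum of those $\delta\ge0$ for which $C$ contains an infinite sequence with mutual distances at least $\delta$. The upper bound below is essentially that of Furi and Martelli \cite{FM}; we include its short proof. It uses Darbo's theorem \cite{GK}, which implies that a continuous self-map of $C$ has a fixed point if it is the sum of a strict contraction and a compact map.

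\begin{theorem}
For every such $C$ and every $k\ge1$,
\[
\frac1{960}\Bigl(1-\frac1k\Bigr)\beta(C)\le\varphi_C(k)\le\Bigl(1-\frac1k\Bigr)\beta(C).
\]
\end{theorem}

\begin{proof}
Write $\beta:=\beta(C)$ and let $\delta>\beta$. A maximal $\delta$-separated subset of $C$ is finite. The associated Schauder projection is a continuous compact map $P:C\to C$ with $\|Py-y\|\le\delta$. If $T:C\to C$ is $k$-Lipschitz and $0<t<1/k$, then $tT+(1-t)PT$ has a fixed point $x$ by Darbo's theorem. It satisfies $\|x-Tx\|\le(1-t)\delta$, which gives the upper bound.

For the lower bound, assume $\beta>0$ and fix a small $\varepsilon>0$. By the definition of $\beta$ and Ramsey's theorem, there is a sequence $(y_n)_{n\ge0}$ in $C$ whose mutual distances lie in $[\beta-\varepsilon,\beta+\varepsilon]$. Put $z_n:=y_n-y_0$ for $n\ge1$. Applying Ramsey's theorem at the points of a fine finite net of $[-1,1]^4$, we pass to a subsequence such that
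\[
\biggl|\,\Bigl\|\sum_{i=1}^4a_iz_{n_i}\Bigr\|-\Bigl\|\sum_{i=1}^4a_iz_{m_i}\Bigr\|\,\biggr|\le\varepsilon\|a\|_\infty
\]
for all $a\in\mathbb R^4$ and all increasing quadruples $(n_i)$ and $(m_i)$.

Let $w:=\sum_{i=1}^4a_iz_{2n_i}$, and choose $j$ with $|a_j|=\|a\|_\infty$. Form $w'$ from $w$ by replacing $z_{2n_j}$ with $z_{2n_j+1}$. Then
\[
(\beta-\varepsilon)\|a\|_\infty\le\|w-w'\|\le2\|w\|+\varepsilon\|a\|_\infty.
\]
Put $d:=(\beta-2\varepsilon)/40$ and $x_n:=z_{2n}/(10d)$. The last inequality gives $\|\iota c\|\ge2\|c\|_\infty$ when $c$ has at most four non-zero coordinates, so (A) holds. Condition (B) holds with $\Lambda=8(\beta+\varepsilon)/(\beta-2\varepsilon)$, which is at most $25/3$ for small $\varepsilon$.

With $G$ as in Lemma \ref{move}, define
\[
T(y):=y_0+d\,\iota G\bigl((y-y_0)/d\bigr).
\]
The coordinates of $G$ are non-negative and sum to at most $10$. So $T(y)$ is a convex combination of the points $y_n$, and lies in $C$. The map $T$ moves every point by at least $d$, and is $25$-Lipschitz by \eqref{transfer}.

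For $\theta:=\min\{1,(k-1)/24\}$, the map $(1-\theta)\,\mathrm{id}+\theta T$ is therefore a $k$-Lipschitz self-map of $C$. It moves every point by at least $\theta d\ge(1-1/k)d/24$. Now let $\varepsilon\to0$.
\end{proof}

\noindent Finally, we consider Wo\'sko's version of the retraction problem \cite{W}. Let $\chi(A)$ be the infimum of those $r$ for which finitely many balls of radius $r$ cover $A$. A retraction $R$ is \emph{$k$-ball-contractive} if $\chi(R(A))\le k\chi(A)$ for all $A\subset B_X$. Necessarily $k\ge1$, since otherwise Darbo's theorem would give $-R$ a fixed point. The infimum of the possible $k$ has been shown to equal $1$ in various function spaces (see \cite{W} and \cite{CTT}), while \cite{V} and \cite{AEFV} give larger bounds for general spaces.

\begin{theorem}
If $X$ is separable, there is a $1$-ball-contractive retraction of $B_X$ onto $S_X$.
\end{theorem}

\begin{proof}
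Choose a linearly independent sequence $(y_j)$ which is dense in $X$, and put
\[
\phi_j(x):=\bigl(1-\|x-y_j\|\bigr)^+\prod_{i<j}\Bigl(\|x-y_i\|-1+\frac1j\Bigr)^+.
\]
We have $\phi_j(x)>0$ for the least $j$ with $\|x-y_j\|<1$. Any ball of radius less than $1$ lies in a ball $y_i+\theta B_X$ with $\theta<1$, on which $\phi_j$ vanishes for all $j>\max\{i,1/(1-\theta)\}$. Hence
\[
w(x):=\frac{\sum_j\phi_j(x)y_j}{\sum_j\phi_j(x)}
\]
is continuous, and maps each ball of radius less than $1$ into a finite-dimensional subspace. We have $\|x-w(x)\|<1$ by convexity, and $w(x)\ne0$ by linear independence.

For $x\in B_X$, the convex function $t\mapsto\|x+tw(x)\|$ is less than $1$ at $t=-1$ and tends to infinity. So it equals $1$ at a unique $t(x)>-1$. It is less than $1$ on $[-1,t(x))$ and greater than $1$ on $(t(x),\infty)$, which shows that $t(x)$ is continuous in $x$. Since $t(x)=0$ on $S_X$, the map $R(x):=x+t(x)w(x)$ is a retraction.

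If $\chi(A)<1$, then $\{R(x)-x:x\in A\}$ is a bounded subset of a finite-dimensional space, so $\chi(R(A))\le\chi(A)$. Otherwise $\chi(R(A))\le1=\chi(A)$.
\end{proof}

\section{Disclosure of AI usage}
\noindent The proofs and text of this paper were produced by an AI model, with \cite{M} as the starting point. They have not been independently checked.

\end{document}
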